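\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smkl}{S^-_{k,\ell}}

\title{Near-optimal out-degree bounds for unavoidable trees}
\author{Claude}
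\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented tree appears in all finite digraphs of large enough minimum out-degree precisely when it is grounded, that is, when its vertices of in-degree at least $2$ all have the same height. We prove that for a grounded tree with $t$ vertices whose longest directed path has length $k$, minimum out-degree $O(t\log(2k))$ is enough. This is best possible up to the logarithmic factor. To our knowledge, no polynomial bound was known.

For the in-star with $\ell$ leaves whose edges are subdivided into paths of length $k$, we prove the bounds $k\ell+2k^2\sqrt{\ell}$ and $O(k(\ell+\log k))$. The first confirms the giant spider conjecture for digraphs asymptotically, for every fixed $k$. We also show that the version of this conjecture for oriented graphs is false.
\end{abstract}

\section{Introduction}\label{sec:intro}

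A graph of minimum degree $t-1$ contains every tree on $t$ vertices, as a greedy embedding shows. For digraphs\footnote{Digraphs are finite throughout.} of large minimum out-degree, far less is known about such questions. Thomass\'e's conjecture that an oriented graph of minimum out-degree $d$ has a directed path of length $2d$ was only recently proved in an asymptotic form, by Ren, Xue and Yang~\cite{RXY}. Mader conjectured that large minimum out-degree forces a subdivision of any given acyclic digraph, and it took a substantial argument of Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACHLMT} to verify this for in-arborescences. The difficulty is that a condition on out-degrees allows almost all vertices to have in-degree $1$.

Hons, Klimo\v{s}ov\'a, Kucheriya, Mik\v{s}an\'ik, Tkadlec and Tyomkyn~\cite{HKKMTT} began the study of the trees that are forced as subgraphs.

\begin{definition}
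For an oriented tree $T$, let $d(T)$ be the least $d$ such that all digraphs $G$ with $\delta^+(G)\geq d$ contain a copy of $T$. If there is such a $d$, then $T$ is called \emph{$\delta^+$-enforcible}.
\end{definition}

\noindent
Every oriented tree has a \emph{height function} $h\colon V(T)\to\mathbb{Z}$, unique up to a shift, which increases by $1$ along each edge. Write $U(T)$ for the set of vertices of in-degree at least $2$.

\begin{definition}
An oriented tree $T$ is \emph{grounded} if all vertices of $U(T)$ have the same height.
\end{definition}

\noindent
Hons et al.\ showed that only grounded trees can be $\delta^+$-enforcible. Their main theorem~\cite[Theorem~1.5]{HKKMTT} gives the converse when the smallest subtree containing $U(T)$ is an out-arborescence. The converse for all grounded trees, known as the KAMAK tree conjecture, was then proved by Christoph and Steiner~\cite{CS}.

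Both proofs lead to very large bounds on $d(T)$. The first relies on a result of~\cite{ACHLMT} whose proof, as noted in~\cite{HKKMTT}, needs out-degree at least $\ell^{k!}$ to find a certain tree with $k\ell$ edges. The second is built on a cleaning step which, for a parameter $k$ depending on the tree, needs out-degree $d\geq 10^{13k^3}$ and lowers it to about $d^{1/(8k)}$. We know of no earlier bound on $d(T)$ that is polynomial in $t=|V(T)|$, even for subdivided in-stars. On the other hand, the complete digraph on $t-1$ vertices shows that $d(T)\geq t-1$. We prove that this trivial bound is correct up to a logarithmic factor.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $T$ be a grounded tree with $t$ vertices whose longest directed path has length $k\geq 1$. Then every digraph $G$ with $\delta^+(G)\geq Ct\log(2k)$ contains $T$ as a subgraph.
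\end{theorem}

\begin{corollary}
Every $\delta^+$-enforcible tree $T$ on $t\geq 2$ vertices satisfies $t-1\leq d(T)=O(t\log t)$.
\end{corollary}

\noindent
The proof does not use the results of~\cite{ACHLMT,CS,HKKMTT}, so it is also a new proof of the KAMAK tree conjecture. We have not been able to remove the logarithm, and we know of no grounded tree with $d(T)>t-1$.

The closest tight results come from the recent proof of the Erd\H{o}s--S\'os conjecture by GPT-6 Astra, for which we refer to Riordan and Scott~\cite{RS}. That argument extends to show that $d(T)=t-1$ for antidirected trees, which is the case $k=1$~\cite{RS,SSW}. It also finds every oriented tree in Eulerian digraphs of average out-degree greater than $t-2$~\cite{MV}. These proofs average over a uniformly random root, and they need either an antidirected tree or equal in- and out-degrees. We borrow their way of splitting a random vertex ordering between subtrees (Lemma~\ref{lem:cost}). In place of the averaging we use one carefully chosen root, and we move backwards from it along whole paths, with the help of the spread lemma~\cite{ALWZ,FKNP,Rao}.

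For subdivided in-stars we can say more. Let $\smkl$ be the tree made of $\ell$ directed paths of length $k$ that end in a common \emph{centre} and are otherwise disjoint. Hons et al.\ proposed the following.

\begin{conjecture}[Giant spider conjecture~\cite{HKKMTT}]\label{conj:spider}
Let $k\geq 2$ and $\ell\geq 1$. The tree $\smkl$ is a subgraph of
\begin{enumerate}[label=(\roman*)]
\item every digraph with minimum out-degree at least $k\ell$;
\item every oriented graph with minimum out-degree at least $k\ell/2$.
\end{enumerate}
\end{conjecture}

\noindent
For $k=2$ they proved (i) with $(1+\sqrt5)\ell$ in place of $2\ell$, and Gutowski and Kucheriya~\cite{GK} obtained the exact bound. We treat all $k$.

\begin{theorem}\label{thm:spiders}
There is an absolute constant $C'$ such that, for all $k\geq 2$ and $\ell\geq 1$, a digraph $G$ contains $\smkl$ whenever
\begin{enumerate}[label=(\roman*)]
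\item $\delta^+(G)\geq k\ell+2k^2\sqrt{\ell}$, or
\item $\delta^+(G)\geq C'k(\ell+\log k)$.
\end{enumerate}
\end{theorem}

\noindent
Thus Conjecture~\ref{conj:spider}(i) holds up to a factor $1+o(1)$ when $\ell/k^2\to\infty$, and up to an absolute constant factor when $\ell\geq\log k$. Its exact form remains open for $k\geq 3$. The second part of the conjecture turns out to be false.

\begin{theorem}\label{thm:oriented}
For every $m\geq 1$ there is an oriented graph of minimum out-degree $5m$ with no copy of $S^-_{2,4m+1}$. In particular, Conjecture~\ref{conj:spider}(ii) fails for $k=2$ when $\ell=5$ and when $\ell\geq 17$.
\end{theorem}

\noindent
We begin in Section~\ref{sec:construction} with the short construction behind Theorem~\ref{thm:oriented}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:spiders} in Section~\ref{sec:spiders}.

\paragraph*{Notation.}
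Digraphs have no loops or parallel edges, and an \emph{oriented graph} also has no pair of opposite edges. The edge $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. We write $N^+(v)$ and $N^-(v)$ for out- and in-neighbourhoods and $\delta^+(G)$ for the minimum out-degree. A directed path has distinct vertices and is written as the sequence of these vertices in the direction of its edges. Its \emph{length} is its number of edges. An \emph{embedding} of $T$ in $G$ is an injection $\phi\colon V(T)\to V(G)$ mapping edges to edges, and $\phi(T)$ stands for the vertex set $\phi(V(T))$.

For a finite set $V$, the random set $V_p$ contains each element independently with probability $p$. A random set $P\subseteq V$ is \emph{$\kappa$-spread} if $\PP(S\subseteq P)\leq\kappa^{-|S|}$ for all $S\subseteq V$. Logarithms are natural, $[k]=\{1,\dots,k\}$ and $z_+=\max\{z,0\}$.

\section{The oriented graph construction}\label{sec:construction}

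\begin{definition}
The digraph $H_m$ consists of three blocks, indexed by $i\in\mathbb{Z}_3$. Block $i$ is the disjoint union of sets $A_{i,1},A_{i,2},C_i$ of size $2m$ and sets $B_{i,1},B_{i,2}$ of size $3m$. Split $B_{i,1}\cup B_{i,2}\cup C_i$ arbitrarily into two sets $X_{i,1},X_{i,2}$ of size $4m$. For $i\in\mathbb{Z}_3$ and $j\in\{1,2\}$, put in all edges
\[
\text{from } A_{i,j} \text{ to } B_{i,j}\cup C_i
\qquad\text{and}\qquad
\text{from } X_{i,j} \text{ to } A_{i+1,j}\cup B_{i+1,j}.
\]
\end{definition}

\begin{observation}\label{obs:H}
$H_m$ is an oriented graph in which all out-degrees equal $5m$, and
\[
N^-(v)=
\begin{cases}
X_{i-1,j} & \text{if } v\in A_{i,j},\\
X_{i-1,j}\cup A_{i,j} & \text{if } v\in B_{i,j},\\
A_{i,1}\cup A_{i,2} & \text{if } v\in C_i.
\end{cases}
\]
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
Suppose that $v$ is the centre of a copy of $S^-_{2,4m+1}$ in $H_m$. Its in-degree exceeds $4m$, so $v$ lies in some $B_{i,j}$. By Observation~\ref{obs:H}, every directed path $xyv$ has $y\in X_{i-1,j}$, or else $y\in A_{i,j}$ and $x\in X_{i-1,j}$. So the $4m+1$ paths of the copy contain distinct vertices of $X_{i-1,j}$, a set of size $4m$. This is a contradiction. Finally, for $\ell=5$ and for $\ell\geq 17$, the integer $m=\lfloor(\ell-1)/4\rfloor$ satisfies $4m+1\leq\ell\leq 5m$.
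\end{proof}

\section{A near-linear bound for grounded trees}\label{sec:main}

We will assign a cost in $[0,1]$ to each family of subsets of $V=V(G)$, in such a way that the empty family has cost $1$. We then find a vertex $v$ for which the copies of $T$ rooted at $v$ form a family of cost less than $1$. We first state three lemmas, then deduce Theorem~\ref{thm:main}, and prove the lemmas at the end of the section.

\begin{definition}
Let $\cF$ be a family of subsets of $V$. A set $W$ \emph{captures} $\cF$ if it contains a member of $\cF$. A vertex $y$ is \emph{pivotal} for $W$ if $W\cup\{y\}$ captures $\cF$ and $W\setminus\{y\}$ does not. Let $f_\cF(p)$ be the probability that $V_p$ does not capture $\cF$. The \emph{cost} of $\cF$ and the \emph{influence} of $y$ on $\cF$ are
\[
c(\cF)=\int_0^1 f_\cF(p)\,dp
\qquad\text{and}\qquad
\iota_y(\cF)=\int_0^1\PP(y\text{ is pivotal for }V_p)\,dp.
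\]
\end{definition}

\noindent
Note that $c(\emptyset)=1$ and $c(\{\emptyset\})=0$, and that enlarging a family cannot increase its cost. For families $\cF,\cG$ and a set $Y\subseteq V$, define
\begin{gather*}
\cF*\cG=\{S\cup S': S\in\cF,\ S'\in\cG,\ S\cap S'=\emptyset\},\\
\cF-Y=\{S\in\cF: S\cap Y=\emptyset\},\qquad
\cF/Y=\{S\setminus Y: S\in\cF\}.
\end{gather*}
We omit braces when $Y=\{y\}$, and an empty $*$-product is $\{\emptyset\}$. The first lemma adapts the two inductive steps in the proof of the Erd\H{o}s--S\'os conjecture (see~\cite{RS}) to arbitrary families.

\begin{lemma}\label{lem:cost}
For all families $\cF,\cG$ and all $y\in V$,
\begin{enumerate}[label=(\roman*)]
\item $c(\cF*\cG)\leq c(\cF)+c(\cG)$;
\item $c(\cF-y)\leq c(\cF)+\iota_y(\cF)$ and $c(\cF)\leq c(\cF/y)+\iota_y(\cF)$;
\item $\sum_{z\in V}\iota_z(\cF)\leq 1$.
\end{enumerate}
\end{lemma}

\noindent
To delete or contract a whole path at once, we use the spread lemma. It originates in work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} and was sharpened by Frankston, Kahn, Narayanan and Park~\cite{FKNP} and by Rao~\cite{Rao}. The form below follows from Theorem~3 of Bell~\cite{Bell}, because the support of a $\kappa$-spread random set is not $(1/\kappa)$-small in the sense of that paper.

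\begin{proposition}[\cite{Bell,Rao}]\label{prop:spread}
There is an absolute constant $K\geq 1$ such that the following holds. Let $P$ be a $\kappa$-spread random subset of a finite set $V$, always of size at most $k$, where $k\geq 1$. If $0<\eps\leq 1/2$ and $K\log(k/\eps)/\kappa\leq p\leq 1$, then with probability at least $1-\eps$ the set $V_p$ contains some $S$ with $\PP(P=S)>0$.
\end{proposition}

\begin{lemma}\label{lem:spreadcost}
Let $P$ be a $\kappa$-spread random subset of $V$, always of size at most $k$, and suppose that $\eta=K\log(2k)/\kappa\leq 1/2$. Then every fixed family $\cF$ satisfies
\[
c(\cF)\leq\EE\,c(\cF/P)+4\eta
\qquad\text{and}\qquad
\EE\,c(\cF-P)\leq(1+8\eta)\,c(\cF).
\]
\end{lemma}

\noindent
The last lemma supplies the root, together with many paths that end in it. It is the only one of the three that concerns digraphs.

\begin{definition}
A random directed path $X_k\dots X_1X_0$ is \emph{$q$-scattered at $v$} if $X_0=v$ always holds and, for every $J\subseteq[k]$ and all vertices $(u_j)_{j\in J}$,
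\[
\PP(X_j=u_j\text{ for all }j\in J)\leq q^{-|J|}.
\]
\end{definition}

\begin{lemma}\label{lem:path}
Let $k,t,D\geq 1$ and $\delta^+(G)\geq D+k-1$. Let $n_1,\dots,n_k\geq 0$ have sum at most $t$. Let $\Delta$ be a non-negative function on the directed paths in $G$ of lengths $1,\dots,k$. Suppose that for every $s\in[k]$ and every directed path $Q$ of length $s-1$,
\begin{equation}\label{eq:budget}
\sum_y\Delta(Qy)\leq n_s,
\end{equation}
where the sum is over all $y$ for which $Qy$ is a directed path. Let $\Sigma(Q)$ be the sum of $\Delta$ over the initial segments of $Q$ of positive length, $Q$ itself included. Then there are a vertex $v$ and a random directed path $X$ of length $k$ that is $(D/2)$-scattered at $v$ and always satisfies
\[
\Sigma(X)\leq\frac{24\,t\log(2k)}{D}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=24(K+1)+2$ and put $D=\delta^+(G)-k+1$. Since $k<t$, we have
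\begin{equation}\label{eq:D}
D>24(K+1)\,t\log(2k).
\end{equation}
As in~\cite{CS,HKKMTT}, we repeatedly delete leaves of in-degree $1$ from $T$. This does not change the in-degrees of the remaining vertices, and the deleted vertices can be put back greedily because $\delta^+(G)\geq t-1$. If a single vertex remains, we are done. So we may assume that $T$ has at most $t$ vertices, that it has no directed path longer than $k$, and that all its sinks lie in $U=U(T)$.

The \emph{level} of a vertex $a$ is $h(u)-h(a)$, where $u$ is any vertex of $U$. Every vertex has a directed path to a sink, so all levels lie in $\{0,\dots,k\}$. The vertices of level $0$ are exactly the sinks, and these are exactly the vertices of $U$.

A \emph{piece} of $T$ is the subtree formed by a source and all vertices that can be reached from it by a directed path. A vertex outside $U$ has in-degree at most $1$, so it lies in exactly one piece, and that piece contains all edges at this vertex. In particular, the pieces partition $E(T)$.

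Fix $r\in U$ and root the underlying undirected tree at $r$. The words \emph{parent} and \emph{child} will refer to this rooting and not to the orientation. Let $T_a$ be the subtree formed by $a$ and its descendants. In a piece $A$, every vertex outside $U$ has its parent in $A$. Hence the vertex of $A$ closest to $r$ lies in $U$, and we call it the \emph{anchor} of $A$. The \emph{spine} of $A$ is the directed path $a_m\dots a_1a_0$ from its source to its anchor, where $m=m_A\in[k]$ and $a_j$ has level $j$. The parent of $a_j$ is $a_{j-1}$ for $j\geq 1$, and the parent of a vertex of $A$ off the spine is its in-neighbour in $A$. We say that the vertices of $A$ other than $a_0$ \emph{belong} to $A$, and we write $L(A)$ for the set of those that lie in $U$. Every vertex other than $r$ belongs to exactly one piece, namely the one containing the edge to its parent.

For $u\in U$ and $v\in V$, let
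\[
\cR(u,v)=\{\phi(T_u)\setminus\{v\}:\ \phi\text{ embeds }T_u\text{ in }G\text{ and }\phi(u)=v\}.
\]
It suffices to find $v$ with $c(\cR(r,v))<1$.

Let $x=x_k\dots x_1x_0$ be a directed path in $G$. Let $a$ be a vertex of level $j$ that belongs to a piece $A$ with spine $a_m\dots a_0$, and write $Y_i=\{x_i,\dots,x_m\}$. We define two families $\cF_a,\cG_a$ and a number $\eps_a$, all depending on $x$.
\begin{enumerate}[label=(\alph*)]
\item If $a=a_j$ is on the spine, let $\cF_a$ consist of the sets $\phi(T_a)\setminus Y_j$, where $\phi$ embeds $T_a$ in $G$ with $\phi(a_i)=x_i$ for $j\leq i\leq m$. Put
\[
\cG_a=\cF_a-x_{j-1}\qquad\text{and}\qquad\eps_a=\iota_{x_{j-1}}(\cF_a).
\]
\item If $a$ is off the spine, consider embeddings $\phi$ of $T_a$ in $G-Y_{j+1}$. Let $\cF_a$ consist of the sets $\phi(T_a)\setminus\{x_j\}$ with $\phi(a)=x_j$. Let $\cG_a$ consist of the sets $\phi(T_a)$ with $\phi(a)\in N^+(x_{j+1})$. Put
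\[
\eps_a=\iota_{x_j}(\cG_a).
\]
\end{enumerate}
Let $\eps_A(x)$ be the sum of $\eps_a$ over the vertices $a$ belonging to $A$.

\begin{claim}\label{claim:piece}
For every piece $A$ with spine $a_m\dots a_0$ and every directed path $x$ of length $k$,
\[
c(\cG_{a_1})\leq\eps_A(x)+\sum_{u\in L(A)}c\bigl(\cR(u,x_0)-Y_1\bigr).
\]
\end{claim}

\begin{proof}
Let $a$ belong to $A$ and have level $j$. In case (b) we have $\cF_a\subseteq\cG_a/x_j$, because $x_j\in N^+(x_{j+1})$. So in both cases Lemma~\ref{lem:cost}(ii) gives
\begin{equation}\label{eq:edge}
c(\cG_a)\leq c(\cF_a)+\eps_a.
\end{equation}

Suppose that $a\notin U$, so that all its children belong to $A$. If $b$ is a child off the spine, then a member of $\cG_b$ is the image of an embedding of $T_b$ that avoids $Y_j$ and maps $b$ to an out-neighbour of $x_j$. If $a=a_j$ and $b=a_{j+1}$, then a member of $\cG_b$ avoids $Y_j$, and together with $Y_{j+1}$ it is the image of an embedding of $T_b$ with $a_i\mapsto x_i$ for $j<i\leq m$. Given pairwise disjoint members of the families $\cG_b$, one for each child $b$, we can therefore map $a$ to $x_j$ and obtain an embedding of $T_a$ of the kind used to define $\cF_a$. Thus $\cF_a$ contains the $*$-product of these families, and Lemma~\ref{lem:cost}(i) yields
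\begin{equation}\label{eq:vertex}
c(\cF_a)\leq\sum_{b\text{ child of }a}c(\cG_b).
\end{equation}

If instead $a\in L(A)$, then $\cF_a=\cR(a,x_0)-Y_1$. Add \eqref{eq:edge} over all $a$ belonging to $A$, and \eqref{eq:vertex} over those not in $U$. Each vertex belonging to $A$ other than $a_1$ occurs once as a child, so after cancellation we get the claim.
\end{proof}

We now choose $x$ so that the terms $\eps_A(x)$ are small. Let $a\neq r$, and let $i$ be the level of the head of the edge between $a$ and its parent. Thus $i=j-1$ in case (a) and $i=j$ in case (b). In both cases \emph{$\eps_a$ is the influence of $x_i$ on a family whose definition involves only vertices among $x_k,\dots,x_{i+1}$}. In particular, $\eps_a$ is defined for every directed path $x_k\dots x_i$. By Lemma~\ref{lem:cost}(iii), when $x_k,\dots,x_{i+1}$ are fixed, its sum over all choices of $x_i$ is at most $1$.

For $s\in[k]$, let $E_s$ be the set of vertices $a\neq r$ for which $i=k-s$, and put $n_s=|E_s|$. For a directed path of length $s$, written as $x_k\dots x_{k-s}$, define
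\[
\Delta(x_k\dots x_{k-s})=\sum_{a\in E_s}\eps_a.
\]
Then \eqref{eq:budget} holds, $\sum_s n_s\leq t$, and $\Sigma(x)=\sum_A\eps_A(x)$ for every directed path $x$ of length $k$. Let the vertex $v$ and the random path $X=X_k\dots X_0$ be given by Lemma~\ref{lem:path}.

For a piece $A$ with $m=m_A$, put $P_A=\{X_1,\dots,X_m\}$. There are at most $m^{|S|}$ ways to assign distinct positions in $[m]$ to the vertices of a set $S$, so $P_A$ is $D/(2m)$-spread. Set
\[
\eta_A=\frac{2Km_A\log(2k)}{D}
\qquad\text{and}\qquad
\omega_A=12\eta_A+\EE\,\eps_A(X).
\]
The spines are edge-disjoint, so $\sum_A m_A\leq t$. By Lemma~\ref{lem:path} and \eqref{eq:D},
\begin{equation}\label{eq:total}
\sum_A\omega_A\leq\frac{24(K+1)\,t\log(2k)}{D}<1.
\end{equation}
In particular $\eta_A\leq 1/2$ for every $A$, so Lemma~\ref{lem:spreadcost} applies to $P_A$ with $\eta=\eta_A$.

\begin{claim}\label{claim:induction}
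For every $u\in U$ we have $c(\cR(u,v))\leq\sum_{A\subseteq T_u}\omega_A$, where the sum is over the pieces contained in $T_u$.
\end{claim}

\begin{proof}
We use induction on $|V(T_u)|$. Let $A$ be a piece with anchor $u$ and spine $a_m\dots a_0$, and put $\sigma_A=\sum_{u'\in L(A)}c(\cR(u',v))$. The trees $T_{u'}$ with $u'\in L(A)$ are pairwise disjoint and smaller than $T_u$. So the induction hypothesis and \eqref{eq:total} give $\sigma_A\leq 1$.

Let $\cB_A$ consist of the sets $\phi(T_{a_1})$, where $\phi$ embeds $T_{a_1}$ in $G-v$ and $\phi(a_1)\in N^-(v)$. This family does not depend on $X$, and for every outcome $x$ of $X$ we have $\cG_{a_1}\subseteq\cB_A/P_A$. We apply the first inequality of Lemma~\ref{lem:spreadcost}, then Claim~\ref{claim:piece}, and then the second inequality of Lemma~\ref{lem:spreadcost}:
\begin{align*}
c(\cB_A)
&\leq 4\eta_A+\EE\,c(\cG_{a_1})\\
&\leq 4\eta_A+\EE\,\eps_A(X)+\sum_{u'\in L(A)}\EE\,c\bigl(\cR(u',v)-P_A\bigr)\\
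&\leq 4\eta_A+\EE\,\eps_A(X)+(1+8\eta_A)\sigma_A\ \leq\ \omega_A+\sigma_A.
\end{align*}

The children of $u$ are the vertices $a_1$ of the pieces with anchor $u$. Hence $\cR(u,v)$ is the $*$-product of the corresponding families $\cB_A$, and Lemma~\ref{lem:cost}(i) bounds its cost by the sum of $\omega_A+\sigma_A$ over these pieces. Applying the induction hypothesis to each $\sigma_A$ proves the claim.
\end{proof}

Claim~\ref{claim:induction} with $u=r$ and \eqref{eq:total} show that $c(\cR(r,v))<1$. So $\cR(r,v)$ is not empty, and $G$ contains $T$.
\end{proof}

We turn to the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $N=|V|$. For an ordering $\pi$ of $V$, let $\tau_\cF(\pi)$ be the length of the shortest initial segment that captures $\cF$, or $N+1$ if there is none. Since $\int_0^1\binom Ni p^i(1-p)^{N-i}\,dp=1/(N+1)$ for $0\leq i\leq N$, we have $c(\cF)=\EE\,\tau_\cF(\pi)/(N+1)$ for a uniformly random $\pi$.

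Consider a pair $(\pi,i)$ with $\tau_\cF(\pi)\leq i<\tau_{\cF*\cG}(\pi)$. Write $\pi$ as a concatenation $\pi_1\pi_2\pi_3$, where $|\pi_1|=\tau_\cF(\pi)$ and $|\pi_1|+|\pi_2|=i$. Then $\pi_2$ does not capture $\cG$. So the pair $(\pi',i')=(\pi_2\pi_1\pi_3,|\pi_2|)$ satisfies $0\leq i'<\tau_\cG(\pi')$. This pair determines $\pi_2$. It then determines $\pi_1$, as the shortest initial segment of the remaining sequence that captures $\cF$. The map $(\pi,i)\mapsto(\pi',i')$ is therefore injective, which gives $\sum_\pi(\tau_{\cF*\cG}(\pi)-\tau_\cF(\pi))\leq\sum_\pi\tau_\cG(\pi)$ and proves (i).

If $W$ captures $\cF$ but not $\cF-y$, or captures $\cF/y$ but not $\cF$, then $y$ is pivotal for $W$. This proves (ii). For (iii), integrate the Margulis--Russo formula $-f_\cF'(p)=\sum_z\PP(z\text{ is pivotal for }V_p)$ over $[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spreadcost}]
We first show that every family $\cA$ that is closed under taking supersets satisfies
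\begin{equation}\label{eq:dominate}
\PP(V_\eta\in\cA)\geq\tfrac14\,\PP(P\in\cA).
\end{equation}
We may assume that $\alpha=\PP(P\in\cA)$ is positive. Take $M=\lceil1/\alpha\rceil\leq 2/\alpha$ disjoint copies of $V$. Choose one copy uniformly at random, and in it sample $P$ conditioned on $P\in\cA$. The result contains a given non-empty set $S$ with probability at most $\kappa^{-|S|}/(M\alpha)\leq\kappa^{-|S|}$, so it is $\kappa$-spread. By Proposition~\ref{prop:spread} with $\eps=1/2$, an $\eta$-random subset of the union of the copies contains a copy of a member of $\cA$ with probability at least $1/2$. A union bound gives $M\,\PP(V_\eta\in\cA)\geq 1/2$, and \eqref{eq:dominate} follows.

Write $f=f_\cF$, and let $W=V_p$, $W'=V_\eta$ and $P$ be independent. For each outcome of $W$ that does not capture $\cF$, apply \eqref{eq:dominate} to the family of sets $S$ such that $W\cup S$ captures $\cF$. Averaging over $W$, we obtain
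\[
f(p)-f\bigl(p+\eta(1-p)\bigr)\geq\tfrac14\bigl(f(p)-\EE f_{\cF/P}(p)\bigr).
\]
The integral of $f(p+\eta(1-p))$ over $[0,1]$ is $(1-\eta)^{-1}\int_\eta^1f\geq c(\cF)-\eta$. Hence $4\eta\geq c(\cF)-\EE\,c(\cF/P)$, which is the first inequality.

For each outcome of $W$ that captures $\cF$, apply \eqref{eq:dominate} to the family of sets $S$ such that $W\setminus S$ does not capture $\cF$. This time we obtain
\[
f\bigl((1-\eta)p\bigr)-f(p)\geq\tfrac14\bigl(\EE f_{\cF-P}(p)-f(p)\bigr).
\]
The integral of $f((1-\eta)p)$ is at most $c(\cF)/(1-\eta)\leq(1+2\eta)c(\cF)$. Hence $8\eta\,c(\cF)\geq\EE\,c(\cF-P)-c(\cF)$, which is the second inequality.
\end{proof}

It remains to prove Lemma~\ref{lem:path}. Call a non-empty set $\cP$ of directed paths of length $k$ \emph{$q$-extendable}, where $q>0$, if for every $y_0\dots y_k\in\cP$ there are at least $q$ vertices $y$ with $y_1\dots y_ky\in\cP$. The next lemma converts freedom to move forwards from every path into freedom to move backwards from one vertex.

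\begin{lemma}\label{lem:heavy}
If $\cP$ is $q$-extendable, then there are a vertex $v$ and a random member of $\cP$ that is $q$-scattered at $v$.
\end{lemma}

\begin{proof}
Consider the Markov chain on $\cP$ that moves from $y_0\dots y_k$ to a uniformly random member of $\cP$ of the form $y_1\dots y_ky$. Start it in a stationary distribution, and let $Z_i$ be the last vertex of the state at time $i$. Then $Z_0\dots Z_k$ is the state at time $k$, all $Z_i$ have the same distribution $\nu$, and
\[
\PP(Z_i=y\mid Z_0,\dots,Z_{i-1})\leq 1/q\qquad\text{for all }i\geq 1\text{ and }y\in V.
\]
Choose $v$ with $\nu(v)$ maximum. Let $J\subseteq[k]$ be non-empty, and consider the event that $Z_k=v$ and $Z_{k-j}=u_j$ for all $j\in J$. The earliest of these $|J|+1$ conditions has probability at most $\nu(v)$, and each later one has conditional probability at most $1/q$. So the event has probability at most $\nu(v)q^{-|J|}$. Conditioning on $Z_k=v$ and setting $X_j=Z_{k-j}$ gives the required random path.
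\end{proof}

We have no control over the vertex $v$ in Lemma~\ref{lem:heavy}, so we need an extendable set in which every path has small $\Sigma$. We find one with an exponential potential, a standard device in balancing games (see~\cite{AS}).

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Put $\beta=D/(4t)$ and $w_0=1$, and for $s\in[k]$ let
\[
w_s=\frac{k}{k+1}\cdot\frac{w_{s-1}}{1+2n_s/t}.
\]
Then $w_k\geq e^{-3}$. For a directed path $Q=y_0\dots y_k$, write $Q_s=y_{k-s}\dots y_k$ and define
\[
\Phi(Q)=\sum_{s=0}^k w_s\,e^{\beta\Sigma(Q_s)}.
\]

Fix $Q$ and set $b_s=w_se^{\beta\Sigma(Q_{s-1})}$ for $s\in[k]$. There are at least $D$ vertices $y$ for which $Q^y=y_1\dots y_ky$ is a directed path. By \eqref{eq:budget}, each of the inequalities
\[
\sum_{s=1}^k\Delta(Q_{s-1}y)\leq\frac{4t}{D}
\qquad\text{and}\qquad
\sum_{s=1}^k b_s\Delta(Q_{s-1}y)\leq\frac4D\sum_{s=1}^k b_sn_s
\]
fails for at most $D/4$ of them. So at least $D/2$ vertices $y$ satisfy both. For such a vertex, the first inequality gives $\beta\Delta(Q_{s-1}y)\leq 1$ for all $s$. Using $e^z\leq 1+2z$ on $[0,1]$ and then the second inequality, we get
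\begin{equation}\label{eq:drift}
\Phi(Q^y)=1+\sum_{s=1}^k b_s\,e^{\beta\Delta(Q_{s-1}y)}
\leq 1+\sum_{s=1}^k b_s\Bigl(1+\frac{2n_s}{t}\Bigr)
\leq 1+\frac{k}{k+1}\,\Phi(Q).
\end{equation}

Let $\cP$ be the set of directed paths $Q$ of length $k$ with $\Phi(Q)\leq k+1$. Directed paths of length $k$ exist because $\delta^+(G)\geq k$, and by \eqref{eq:drift} one that minimises $\Phi$ lies in $\cP$. By \eqref{eq:drift} again, $\cP$ is $(D/2)$-extendable. Every $Q\in\cP$ satisfies $e^{-3}e^{\beta\Sigma(Q)}\leq k+1$, so
\[
\Sigma(Q)\leq\frac{4t}{D}\bigl(3+\log(k+1)\bigr)\leq\frac{24\,t\log(2k)}{D}.
\]
Lemma~\ref{lem:heavy} completes the proof.
\end{proof}

\section{Giant spiders of every depth}\label{sec:spiders}

For $\smkl$ we can combine Lemma~\ref{lem:heavy} with colour-coding~\cite{AYZ} and Menger's theorem. The proof of part (ii) also uses a thinning argument from percolation theory~\cite{ACCFR}.

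\begin{proof}[Proof of Theorem~\ref{thm:spiders}]
Suppose that $G$ satisfies (i), or satisfies (ii) with $C'=2K+1$, and contains no copy of $\smkl$. Put $q=\delta^+(G)-k+1$. The set of all directed paths of length $k$ is $q$-extendable, so Lemma~\ref{lem:heavy} gives a random path $X_k\dots X_1v$ that is $q$-scattered at some vertex $v$. Let $\mu$ be the distribution of $(X_1,\dots,X_k)$.

Colour the vertices by a uniformly random map $\chi\colon V\to[k]$. Call a tuple $x$ in the support of $\mu$ \emph{aligned} if $\chi(x_j)=j$ for all $j\in[k]$. Consider the subgraph of $G-v$ consisting of all its vertices and of the edges from colour $j+1$ to colour $j$, for $1\leq j<k$. In this subgraph, every directed path from a vertex of colour $k$ to an in-neighbour of $v$ of colour $1$ has exactly $k$ vertices. There cannot be $\ell$ disjoint such paths, as they would form $\smkl$ together with $v$. By Menger's theorem,
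\begin{equation}\label{eq:menger}
\text{for every $\chi$, some set $F$ of at most $\ell-1$ vertices meets all aligned tuples.}
\end{equation}

Assume first that (i) holds, so that $q\geq k\ell+\frac32k^2\sqrt\ell\geq k^2$. Let $Z$ be $k^k$ times the $\mu$-measure of the aligned tuples, and let $Z_{u,j}$ be the contribution to $Z$ of the tuples with $x_j=u$. Then $\EE Z=1$, and $Z_{u,j}=0$ unless $\chi(u)=j$. Put $\gamma=k^2/(q\sqrt\ell)$ and $\theta=k/q+\gamma$. By \eqref{eq:menger},
\begin{equation}\label{eq:cut}
Z\leq\sum_{u\in F}Z_{u,\chi(u)}\leq(\ell-1)\theta+\sum_{u,j}(Z_{u,j}-\theta)_+.
\end{equation}

Fix $u$ and $j$, write $\mu_{u,j}=\PP(X_j=u)$, and condition on $\chi(u)=j$. The conditional mean of $Z_{u,j}$ is $k\mu_{u,j}\leq k/q$. Let $x,y$ be tuples with $x_j=y_j=u$ that agree in exactly $s=s(x,y)$ other coordinates. The conditional probability that both are aligned is either $0$ or $k^{s-2(k-1)}$. Moreover, $k^s-1$ is the sum of $(k-1)^{|J|}$ over the non-empty sets $J\subseteq[k]\setminus\{j\}$ on which $x$ and $y$ agree. For fixed $x$ and $J$, the tuples $y$ that agree with $x$ on $J\cup\{j\}$ have measure at most $q^{-|J|-1}$. The conditional variance of $Z_{u,j}$ is therefore at most
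\[
k^2\sum_{x,y:\ x_j=y_j=u}\mu(x)\mu(y)\bigl(k^{s(x,y)}-1\bigr)
\leq\frac{k^2\mu_{u,j}}{q}\biggl(\Bigl(1+\frac{k-1}{q}\Bigr)^{k-1}-1\biggr)
\leq\frac{2k^4\mu_{u,j}}{q^2}.
\]
We have $(z-\gamma)_+\leq z^2/(4\gamma)$ for all real $z$. Apply this with $z=Z_{u,j}-k\mu_{u,j}$, and recall that $\chi(u)=j$ has probability $1/k$. Since $\sum_{u,j}\mu_{u,j}=k$, we find that
\[
\sum_{u,j}\EE(Z_{u,j}-\theta)_+
\leq\sum_{u,j}\frac1k\cdot\frac{2k^4\mu_{u,j}}{4\gamma q^2}
=\frac{k^2\sqrt\ell}{2q}.
\]
Taking expectations in \eqref{eq:cut} and multiplying by $q$ now gives $q<k\ell+\frac32k^2\sqrt\ell$, a contradiction.

Assume next that (ii) holds, so that $q\geq 2Kk\log(k2^\ell)$. The random set $\{(X_j,j):j\in[k]\}$ is a $q$-spread subset of $V\times[k]$. Let $\cF$ be its support, and put $p=1/(2k)$. By Proposition~\ref{prop:spread}, the set $W=(V\times[k])_p$ captures $\cF$ with probability at least $1-2^{-\ell}$.

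Now mark each vertex with probability $1/2$, independently of the other vertices and of $\chi$, and let $W'=\{(u,\chi(u)):u\text{ is marked}\}$. We claim that $W'$ is at least as likely as $W$ to capture $\cF$. To see this, pass from $W$ to $W'$ one vertex $u$ at a time, conditioning on the pairs whose first coordinate is not $u$. Each member of $\cF$ has at most one pair with first coordinate $u$. So either $\cF$ is captured already, or there is a set $J\subseteq[k]$ such that $\cF$ is captured exactly when some $(u,j)$ with $j\in J$ is present. This has probability $1-(1-p)^{|J|}$ in $W$ and probability $p|J|$ in $W'$, and the latter is at least the former.

Hence $W'$ fails to capture $\cF$ with probability at most $2^{-\ell}$. However, given $\chi$, it fails whenever no vertex of the set $F$ in \eqref{eq:menger} is marked, and this has probability at least $2^{-(\ell-1)}$. This contradiction completes the proof.
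\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHLMT} P.~Aboulker, N.~Cohen, F.~Havet, W.~Lochet, P.~F.~S.~Moura and S.~Thomass\'e, Subdivisions in digraphs of large out-degree or large dichromatic number, \emph{Electron. J. Combin.} 26 (2019). arXiv:1610.00876.

\bibitem{ACCFR} M.~Aizenman, J.~T.~Chayes, L.~Chayes, J.~Fr\"ohlich and L.~Russo, On a sharp transition from area law to perimeter law in a system of random surfaces, \emph{Comm. Math. Phys.} 92 (1983), 19--69.

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{AYZ} N.~Alon, R.~Yuster and U.~Zwick, Color-coding, \emph{J. ACM} 42 (1995), 844--856.

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{Bell} T.~Bell, The Park--Pham theorem with optimal convergence rate, \emph{Electron. J. Combin.} 30 (2023). arXiv:2210.03691.

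\bibitem{CS} M.~Christoph and R.~Steiner, Proof of the KAMAK tree conjecture, arXiv:2505.21367 (2025).

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{GK} G.~Gutowski and G.~Kucheriya, Hunting for directed 2-spiders, arXiv:2602.10340 (2026).

\bibitem{HKKMTT} T.~Hons, T.~Klimo\v{s}ov\'a, G.~Kucheriya, D.~Mik\v{s}an\'ik, J.~Tkadlec and M.~Tyomkyn, Unavoidable subgraphs in digraphs with large out-degrees, arXiv:2504.20616 (2025).

\bibitem{MV} D.~Mubayi and J.~Verstraete, Erd\H{o}s--S\'os for digraphs, arXiv:2609.10987 (2026).

\bibitem{Rao} A.~Rao, Coding for sunflowers, \emph{Discrete Anal.} (2020), Paper No.~2.

\bibitem{RXY} X.~Ren, Y.~Xue and A.~Yang, An asymptotic form of Thomass\'e's directed path conjecture, arXiv:2611.29486 (2026).

\bibitem{RS} O.~Riordan and A.~Scott, A short proof of the Erd\H{o}s--S\'os conjecture, arXiv:2609.15893 (2026).

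\bibitem{SSW} G.~Santos, M.~Stein and E.~Williams, Are trees really just butterflies in disguise?, arXiv:2609.09142 (2026).

\end{thebibliography}

\end{document}
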